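\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\medbreak\noindent{\it Proof.}\rm}{\hfill$\square$\rm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Cn}{{\mathbb C}^n}
\newcommand{\BE}{{\mathbf E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\PSH}{{\operatorname{PSH}}}
\newcommand{\Capa}{{\operatorname{Cap}\,}}

\begin{document}

\begin{center}
{\Large\bf Energy along local geodesics: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1cm

\begin{abstract}
We give a short proof of Rashkovskii's theorem on geodesics in the Cegrell class
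$\F_1$ of a bounded hyperconvex domain. It rests on one lemma: the energy gap
between a geodesic and a subgeodesic lying above it is convex. Two choices of the
pair of curves show that the energy is convex on subgeodesics and linear on
geodesics. Concavity of the energy and convergence in capacity at the endpoints
then follow from its monotonicity, without rooftop envelopes. The proof also gives
an explicit rate for this convergence.
\end{abstract}

\section{Introduction}

Geodesics in the space of K\"ahler metrics go back to Mabuchi \cite{Mab}, and Semmes
\cite{Sem} and Donaldson \cite{Do} described them by a homogeneous Monge-Amp\`ere
equation in one more variable. One of their basic features is that the
Monge-Amp\`ere energy is linear along them, while it is convex along subgeodesics;
see \cite{BmBo}, \cite{BBGZ}.

A counterpart for plurisubharmonic functions on a bounded hyperconvex domain
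$D\subset\Cn$ was developed by Berman and Berndtsson \cite{BB} and by Rashkovskii
\cite{R17}; a survey is given in \cite{R23}. The energy is now
$$\BE(u)=\int_D u\,(dd^cu)^n .$$
The main result of \cite{R17}, Theorem~5.2, states that any two functions of the
Cegrell class $\F_1(D)$ are joined by a geodesic in $\F_1(D)$ that tends to them in
capacity, and that $\BE$ is linear on geodesics, convex on subgeodesics, and concave
on $\F_1(D)$. Its proof has three separate parts. Concavity comes from a second
derivative computation. Another such computation, made after a global smoothing in
$n+1$ variables, treats the subgeodesics. The endpoints are handled by studying
rooftop envelopes and their Monge-Amp\`ere measures.

Here we derive the whole result (Theorem~\ref{main}) from Lemma~\ref{gap}: if a
bounded subgeodesic $a_t$ lies above a geodesic $b_t$, then $\BE(a_t)-\BE(b_t)$ is
convex. A constant curve $b_t$ gives convexity of $\BE$ on subgeodesics, and $a_t=0$
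gives its concavity on geodesics. So $\BE$ is linear on geodesics.

The rest needs only monotonicity of $\BE$. The geodesic $u_t$ of $u_0$ and $u_1$ lies
below the segment $(1-t)u_0+tu_1$, which makes $\BE$ concave. It also satisfies
$$u_0+g_t\le u_t\le (1-t)u_0,$$
where $g_t$ is the geodesic of $0$ and $u_1$. Since $\BE(g_t)=t\,\BE(u_1)$, a
Chebyshev inequality gives $u_t\to u_0$ in capacity.

The proof uses Bedford-Taylor theory for bounded functions and the basic facts on
Cegrell's classes listed in Section~\ref{sec:en}. It is complete at the end of
Section~\ref{sec:fin}. Section~\ref{sec:eq} adds the equality cases and an example,
and Section~\ref{sec:rel} discusses earlier proofs and the ideas taken from them.

\section{Energy and capacity on Cegrell classes}\label{sec:en}

Throughout, $D\subset\Cn$ is a bounded hyperconvex domain, and $\PSH^-$ stands for
nonpositive plurisubharmonic functions. A bounded function $u\in\PSH^-(D)$ belongs to
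$\E_0$ if it tends to $0$ at $\partial D$ and $\int_D(dd^cu)^n<\infty$. The class
$\E_1$ is formed by the limits of decreasing sequences $u_N\in\E_0$ with $\BE(u_N)$
bounded, and $\F_1$ by the limits of those for which $\int_D(dd^cu_N)^n$ is bounded
too. The capacity of a Borel set $A\subset D$ is
$$\Capa A=\sup\Big\{\int_A(dd^c\phi)^n:\ \phi\in\PSH^-(D),\ \phi\ge-1\Big\}.$$
It is subadditive and equals the supremum of the capacities of compact subsets of $A$.

We take the following facts from \cite{Ce98}, \cite{Ce04} and \cite{BT}.
\begin{enumerate}
\item[(a)] Each of the classes $\E_0\subset\F_1\subset\E_1$ is a convex cone and
contains, together with $u$, every $v\in\PSH^-(D)$ with $v\ge u$. If $u\le v$ are in
$\E_0$, then $\int_D(dd^cv)^n\le\int_D(dd^cu)^n$.
\item[(b)] For $w_0,\dots,w_n\in\F_1$, the integral
$\int_Dw_0\,dd^cw_1\wedge\dots\wedge dd^cw_n$ is finite and symmetric in
$w_0,\dots,w_n$ (integration by parts).
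\item[(c)] If $w_N\in\E_0$ decrease to $w\in\E_1$, then $\BE(w_N)\to\BE(w)>-\infty$
\cite[Thm.~3.8]{Ce98}.
\item[(d)] For compact $K\subset D$, the upper semicontinuous regularization $\omega_K$
of $\sup\{w\in\PSH^-(D):\ w|_K\le-1\}$ belongs to $\E_0$, and
$\BE(\omega_K)=-\Capa K$.
\end{enumerate}

Fix $\rho\in\E_0$ with $\rho<0$. For any $w\in\E_1$, the functions
$\max\{w,N\rho\}\in\E_0$ decrease to $w$ as $N\to\infty$.

By (b), the right hand side of
\beq\label{diff}
\BE(u)-\BE(v)=\int_D(u-v)\sum_{k=0}^n(dd^cu)^k\wedge(dd^cv)^{n-k},\qquad u,v\in\F_1,
\eeq
telescopes to the left hand side. This identity has three well-known consequences.

\begin{proposition}\label{basic}
\begin{enumerate}
\item[(i)] If $u,v\in\E_1$ and $u\le v$, then $\BE(u)\le\BE(v)$.
\item[(ii)] If $u,v,\psi\in\E_0$ and $u,v\ge\psi$, then
$|\BE(u)-\BE(v)|\le 2^n\|u-v\|_\infty\int_D(dd^c\psi)^n$.
\item[(iii)] If $w\in\E_1$ and $\epsilon>0$, then
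$\Capa\{w<-\epsilon\}\le\epsilon^{-n-1}|\BE(w)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply (\ref{diff}) to $\max\{u,N\rho\}$ and $\max\{v,N\rho\}$ and use (c).
For (ii), the sum in (\ref{diff}) is at most $(dd^c(u+v))^n$, and $u+v\ge2\psi$, so
(a) applies. For (iii), let $K\subset\{w<-\epsilon\}$ be compact. Then
$w\le\epsilon\,\omega_K$, so $\BE(w)\le-\epsilon^{n+1}\Capa K$ by (i) and (d).
\end{proof}

\section{Geodesics with bounded endpoints}

Let $S=\{\zeta\in\C:\ 0<\log|\zeta|<1\}$. For a family of functions $v_t$ on $D$,
$0<t<1$, write $\widehat v(z,\zeta)=v_{\log|\zeta|}(z)$. The family is a
{\it subgeodesic} if $\widehat v\in\PSH^-(D\times S)$; it is then convex in $t$.

For $u_0,u_1\in\E_1$, let $W$ be the class of all $V\in\PSH^-(D\times S)$ with
$\limsup V(z,\zeta)\le u_j(z)$ as $\log|\zeta|\to j$, for all $z\in D$ and $j=0,1$.
Put
$$U_t=(1-t)u_0+tu_1 .$$
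By the maximum principle in $\zeta$, a plurisubharmonic function $V$ belongs to $W$ if
and only if $V\le\widehat U$. The class contains $u_0+u_1$ and is invariant under
rotations of $\zeta$. As $\widehat U$ is upper semicontinuous, the regularized
supremum of $W$ is again in $W$. So $W$ has a largest element $\widehat u$, which
depends only on $z$ and $|\zeta|$. The corresponding family $u_t$ is the
{\it geodesic} of $u_0$ and $u_1$. Thus {\sl $u_t$ is the largest subgeodesic below
$U_t$}, and
\beq\label{bounds} u_0+u_1\le u_t\le U_t. \eeq
By (a), $u_t$ lies in whichever of $\E_0$, $\F_1$, $\E_1$ contains both endpoints.

Now let $u_0,u_1\in\E_0$ and $M=\|u_0-u_1\|_\infty$. The subgeodesics $u_0-Mt$ and
$u_1-M(1-t)$ lie below $U_t$, so, as in \cite{Be},
\beq\label{unif} \|u_t-u_j\|_\infty\le M|t-j|,\qquad j=0,1. \eeq
Increasing $\widehat u$ on a relatively compact subset of $D\times S$, while keeping it
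plurisubharmonic, does not lead out of $W$. Hence the bounded function $\widehat u$ is
maximal, that is \cite{BT},
\beq\label{hma} (dd^c\widehat u)^{n+1}=0\quad\mbox{on } D\times S. \eeq

We also need Fubini's formula for bounded plurisubharmonic functions $V_0,\dots,V_n$
on $D\times S$. If $\theta\in C_c^\infty(D)$ and $\alpha$ is a test $(1,1)$-form on
$S$, then
\beq\label{fub}
\int_{D\times S}\theta\,V_0\bigwedge_{k=1}^n dd^cV_k\wedge\alpha
=\int_S\Big(\int_D\theta\,V_0\bigwedge_{k=1}^n d_z^{}d_z^cV_k\Big)\,\alpha .
\eeq
For smooth $V_k$ this is clear, since $\alpha$ kills all terms containing $d\zeta$ or
$d\bar\zeta$. In general, regularize by convolution near the support of
$\theta\alpha$. The Bedford-Taylor theorem on decreasing sequences applies to the left
hand side and to each inner integral on the right. The inner integrals are uniformly
bounded by the Chern-Levine-Nirenberg inequality, so dominated convergence gives
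(\ref{fub}).

\begin{lemma}\label{gap}
Let $\psi\in\E_0$, and let $a_t$ and $b_t$ be subgeodesics such that
$\psi\le b_t\le a_t$ and $(dd^c\widehat b)^{n+1}=0$. Then $f(t)=\BE(a_t)-\BE(b_t)$ is
convex on $(0,1)$.
\end{lemma}

\begin{proof}
Both curves lie in $\E_0$ by (a). Being uniformly bounded and convex in $t$, they are
locally Lipschitz in $t$, uniformly in $z$. So $f$ is continuous by
Proposition~\ref{basic}(ii).

The subgeodesic $\max\{a_t-\epsilon,b_t\}$ differs from $a_t$ by at most $\epsilon$, so
putting it in place of $a_t$ changes $f$ by $O(\epsilon)$, again by
Proposition~\ref{basic}(ii). It equals $b_t$ wherever $\psi\ge-\epsilon$. Since limits
of convex functions are convex, we may assume that $a_t=b_t$ outside a compact set
$K\subset D$ independent of $t$.

The current
$$R=(\widehat a-\widehat b)\sum_{k=0}^n(dd^c\widehat a)^k\wedge(dd^c\widehat b)^{n-k}$$
is then supported in $K\times S$. By the definition of the Bedford-Taylor product,
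$$dd^cR=(dd^c\widehat a)^{n+1}-(dd^c\widehat b)^{n+1}=(dd^c\widehat a)^{n+1}\ge0.$$
Take nonnegative $\theta\in C_c^\infty(D)$ and $\chi\in C_c^\infty(S)$, with $\theta=1$
near $K$. By (\ref{diff}) and (\ref{fub}),
$$\int_S f(\log|\zeta|)\,dd^c\chi=\int_{D\times S}R\wedge dd^c(\theta\chi)
=\int_{D\times S}\theta\chi\,dd^cR\ge0 .$$
So $f(\log|\zeta|)$ is subharmonic, which means that $f$ is convex.
\end{proof}

\begin{theorem}\label{bdd}
The function $\BE(v_t)$ is convex for any subgeodesic $v_t$ with a minorant
$\psi\in\E_0$ independent of $t$. For the geodesic of $u_0,u_1\in\E_0$,
\beq\label{lin} \BE(u_t)=(1-t)\,\BE(u_0)+t\,\BE(u_1). \eeq
\end{theorem}

\begin{proof}
Apply Lemma~\ref{gap} to $a_t=v_t$ and $b_t=\psi$; here $(dd^c\widehat b)^{n+1}=0$
because $\widehat b$ does not depend on $\zeta$. This proves the first claim. In
particular, $\BE(u_t)$ is convex, as $u_t\ge u_0+u_1\in\E_0$.

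By (\ref{hma}), the lemma also applies to $a_t=0$ and $b_t=u_t$, so $-\BE(u_t)$ is
convex too. Thus $\BE(u_t)$ is affine on $(0,1)$. Its limits at $0$ and $1$ are
$\BE(u_0)$ and $\BE(u_1)$, by (\ref{unif}) and Proposition~\ref{basic}(ii).
\end{proof}

\section{Geodesics with endpoints of finite energy}\label{sec:fin}

Let $v_t\in\E_1$ be any subgeodesic. Theorem~\ref{bdd} applies to the subgeodesics
$\max\{v_t,N\rho\}$, and their energies tend to $\BE(v_t)$ by (c). So $\BE(v_t)$ is
convex.

\medskip

Next, let $u_t$ be the geodesic of $u_0,u_1\in\E_1$, and let $u_{j,N}\in\E_0$ be any
sequences decreasing to $u_j$. Their geodesics $u_{t,N}$ decrease with $N$ and stay
above $u_t$. The limit is a subgeodesic below $U_t$, so it equals $u_t$. In
particular, $u_t$ is the curve constructed in \cite{R17}, a decreasing limit of bounded
solutions of (\ref{hma}). By (c), equality (\ref{lin}) passes to the limit and holds
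for all $u_0,u_1\in\E_1$.

\medskip

Concavity of $\BE$ now follows from (\ref{bounds}) and monotonicity:
$$\BE\big((1-t)u_0+tu_1\big)\ge\BE(u_t)=(1-t)\,\BE(u_0)+t\,\BE(u_1).$$

It remains to treat the endpoints. Let $g_t$ be the geodesic of $0$ and $u_1$. Then
$g_t\le tu_1$ by (\ref{bounds}), and $\BE(g_t)=t\,\BE(u_1)$ by (\ref{lin}). The
subgeodesic $u_0+g_t$ lies below $u_0+tu_1\le U_t$, hence below $u_t$. Since also
$U_t\le(1-t)u_0$, we get
\beq\label{sand} u_0+g_t\le u_t\le u_0+t|u_0| \eeq
wherever $u_0$ is finite. Therefore
$$\{|u_t-u_0|>\epsilon\}\subset\{g_t<-\epsilon\}\cup\{tu_0<-\epsilon\}.$$
(The last set contains $\{u_0=-\infty\}$, so the meaning given to $u_t-u_0$ there is
irrelevant.) Proposition~\ref{basic}(iii), applied to $g_t$ and $tu_0$, gives
\beq\label{rate}
\Capa\{|u_t-u_0|>\epsilon\}\le
\frac{t\,|\BE(u_1)|+t^{n+1}|\BE(u_0)|}{\epsilon^{n+1}} .
\eeq
The map $\zeta\mapsto e/\zeta$ exchanges the endpoints, so the same estimate holds with
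$u_0$ and $u_1$ interchanged and $1-t$ in place of $t$ on the right.

\medskip

Altogether, we have proved \cite[Thm.~5.2]{R17} in the following form.

\begin{theorem}\label{main}
Let $u_0,u_1\in\F_1(D)$. Their geodesic $u_t$ lies in $\F_1(D)$ for $0<t<1$ and tends
to $u_j$ in capacity as $t\to j$, $j=0,1$, at the rate (\ref{rate}). Along it,
$\BE(u_t)=(1-t)\,\BE(u_0)+t\,\BE(u_1)$. Furthermore, $t\mapsto\BE(v_t)$ is convex for
every subgeodesic $v_t\in\F_1(D)$, and $\BE$ is concave on $\F_1(D)$. All this remains
true with $\E_1(D)$ in place of $\F_1(D)$.
\end{theorem}

\section{Equality cases and an example}\label{sec:eq}

For completeness we recover the characterization of geodesics and the uniqueness
theorem that accompany the main result in \cite{R17}. The deductions are essentially
those given there. They use the comparison principle \cite[Lemma~4.4]{Ce98}: if
$u,w\in\F_1$, then $\int_{\{u<w\}}(dd^cw)^n\le\int_{\{u<w\}}(dd^cu)^n$.

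\begin{corollary}\label{eq} Let $u_0,u_1\in\F_1$.
\begin{enumerate}
\item[(i)] A subgeodesic $v_t\in\F_1$ lying below $U_t$ is the geodesic of $u_0$ and
$u_1$ if and only if $\BE(v_t)=(1-t)\,\BE(u_0)+t\,\BE(u_1)$.
\item[(ii)] If $\int_Du_0\,(dd^cu_0)^k\wedge(dd^cu_1)^{n-k}=\BE(u_1)$ for
$0\le k\le n$, then $u_0=u_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
First we show that functions $u\le v$ in $\F_1$ with equal energies coincide. By
(\ref{diff}), $(dd^cu)^n$ has no mass on $\{u<v\}$. Let $G\Subset D$ be open, and let
$\phi=\max\{|z|^2-C,N\rho\}\in\E_0$, where $C>\sup_D|z|^2$ and $N$ is so large that
$\phi=|z|^2-C$ on $G$. The comparison principle with $w=v+\delta\phi$ shows that
$G\cap\{u<v+\delta\phi\}$ has zero volume for every $\delta>0$. So $u=v$ almost
everywhere, and hence everywhere.

Since $v_t\le u_t$, this and (\ref{lin}) prove (i).

In (ii), expanding $\BE(U_t)$ by (b) gives $\BE(U_t)=\BE(u_1)$ for $0\le t\le1$. Then
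$\BE(u_t)=\BE(U_t)$ by (\ref{lin}), so $U_t=u_t$ and $\widehat U$ is plurisubharmonic.
The $\zeta\bar\zeta$ entry of its complex Hessian vanishes, hence so do the mixed
entries $(2\zeta)^{-1}\partial(u_1-u_0)/\partial\bar z_k$. Thus $u_0$ and $u_1$ differ
by a constant. Being ordered and of equal energy, they coincide.
\end{proof}

\medskip

Applied on subintervals, (i) shows that a subgeodesic in $\F_1$ with affine energy is
the geodesic between any two of its points. It also lets us test (\ref{rate}).

\begin{example}{\rm
In the unit ball, let $u_0=0$, $u_1=\max\{\log|z|,-M\}$, and
$c=\int_D(dd^cu_1)^n$. The subgeodesic $\max\{\log|z|,-Mt\}$ lies below $tu_1$ and has
energy $-cMt$, so it is the geodesic. For $\epsilon<Mt$, the left hand side of
(\ref{rate}) equals $c\,\epsilon^{-n}$ and the right hand side equals
$cMt\,\epsilon^{-n-1}$. Their ratio tends to $1$ as $M\searrow\epsilon/t$. So the
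coefficient $t$ of $|\BE(u_1)|$ in (\ref{rate}) cannot be lowered.}
\end{example}

\section{Relations to earlier proofs}\label{sec:rel}

Linearity of the energy for bounded endpoints is due to \cite{BB} and \cite{R17}. The
computation with $R$ in Lemma~\ref{gap} is the fiber integration formula of the
K\"ahler case \cite{BmBo}, \cite{BBGZ}. The truncation by a maximum is standard, and a
regularized version of it, against a fixed exhaustion function, is used in
\cite[Thm.~3.3]{R17}. Approximating a geodesic in that way destroys (\ref{hma}), so
that one has to account for the mass created near $\partial D\times S$. The point of
Lemma~\ref{gap} is that only the upper curve is modified. When the geodesic is taken as
the lower curve, it keeps its equation, and the mass created has the right sign. The
passage to decreasing limits in Section~\ref{sec:fin} is as in \cite{R17}.

Convergence at the endpoints is proved in \cite{R17} by the envelope method of
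\cite{RWN} and \cite{Da}. One shows that the largest plurisubharmonic minorants of
$\min\{u_0,u_1+C\}$ increase almost everywhere to $u_0$ as $C\to\infty$, by estimating
their Monge-Amp\`ere measures and applying the comparison principle. The later
connectivity theorems of \cite{R22} and \cite{ACLR} also rest on such envelopes. They
cover many functions of infinite energy, about which our argument says nothing. In
\cite{R22} the problem for $\F_1$ is reduced to the vanishing of a residual function,
which is the closest precedent we know for our reduction to the pair $0,u_1$. Links
between energy and convergence in capacity appear in \cite{BBGZ} and, for a metric on
$\E_1$ defined through rooftop envelopes, in \cite{AC}. Here these tools are replaced
by (\ref{sand}) and Proposition~\ref{basic}(iii). Inequalities like the latter are well
known \cite{CKZ}, and the comparison with $\omega_K$ that proves it is used for another
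purpose in \cite[Section~4]{R17}.

Finally, concavity of $\BE$ is obtained in \cite{R17} and \cite{AC} by differentiating
twice. The inequality $\BE(u_t)\le\BE(U_t)$, from which we read it off, occurs in
\cite{R17} in the proof of the uniqueness theorem.

\end{document}
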